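\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\gpr}{\gamma_{\mathrm{pr}}}
\newcommand{\PP}{\mathcal P}

\title{A Short Proof of the Paired Domination Bound\\
for Cubic Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paired domination number $\gpr(G)$ of a graph $G$ is the least number
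of vertices covered by a matching whose endpoints dominate $G$. Lu and Wu
recently settled a conjecture of Desormeaux and Henning by showing that
$\gpr(G)\le2\lfloor |V(G)|/4\rfloor$ for every finite simple cubic
bipartite graph $G$. We give a short proof of their theorem. It rests on
one switching lemma for disjoint four-vertex paths, which is applied once
to each partite class. The only results quoted are the matching theorems of
Hall and Tutte. The proof needs no analysis of edge cuts and no case
distinction on the order of $G$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $G$ be a graph with vertex set $V(G)$ and edge set $E(G)$. A set
$D\subseteq V(G)$ \emph{dominates} $G$ if each vertex outside $D$ is
adjacent to a vertex of $D$. If, in addition, $D$ is the set of endpoints
of a matching, then $D$ is a \emph{paired dominating set}. The \emph{paired
domination number} $\gpr(G)$ is the least size of such a set.

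This parameter is due to Haynes and Slater~\cite{HaynesSlater1998}; see
\cite{DesormeauxHenning2014,DesormeauxHaynesHenning2020} for surveys. For a
cubic graph $G$ of order $n$, Chen et al.~\cite{ChenSunXing2007} obtained
the bound $\gpr(G)\le3n/5$. Among connected cubic graphs, only the Petersen
graph attains it, as shown by Goddard and
Henning~\cite{GoddardHenning2009}. For all the other connected cubic
graphs, Sheng and Lu~\cite{ShengLu2020} and Kosari et
al.~\cite{KosariEtAl2022} lowered the bound to $4n/7$.

Desormeaux and Henning~\cite{DesormeauxHenning2014} predicted a further
improvement in the bipartite case.

\begin{conjecture*}[Desormeaux--Henning]
Every cubic bipartite graph $G$ of order $n$ has $\gpr(G)\le n/2$.
\end{conjecture*}

Lu and Wu~\cite{LuWu2026} proved the conjecture in the following form.
Theirs is the only earlier proof that we know of.

\begin{theorem}[Lu--Wu]\label{thm:main}
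If $G$ is a finite simple cubic bipartite graph, connected or not, then
\[
 \gpr(G)\le2\left\lfloor\frac{|V(G)|}{4}\right\rfloor.
\]
\end{theorem}

The bound cannot be lowered in either residue class of $|V(G)|$ modulo
four, since $\gpr(K_{3,3})=2$ and the cube has $\gpr(Q_3)=4$.

We give a short proof of Theorem~\ref{thm:main} in two parts. First,
consider a bipartite graph of maximum degree at most three in which
disjoint four-vertex paths cover all but one vertex of each partite class.
We rearrange the paths until their middle edges dominate every vertex of
degree three. Second, we use Tutte's theorem to split a cubic bipartite
graph into pieces of this kind and a few separating edges. The separating
edges dominate the vertices that have degree less than three in their
piece.

Several ideas come from Lu and Wu. They contract a perfect matching and
switch along paths in a support graph, and Steps~1 and~2 in the proof of
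Lemma~\ref{lem:switch} correspond to parts of
\cite[Lemma~2.14]{LuWu2026}. The construction in
Section~\ref{sec:completion} follows their use of the Gallai--Edmonds
decomposition in \cite[Theorem~4.3]{LuWu2026}. Two older ideas also guided
the proof. Moving an endpoint and bounding the neighborhood of its possible
positions is the pattern of P\'osa's rotation argument~\cite{Posa1976}.
Step~3 was suggested by the structure of minimal unsatisfiable formulas
with one more clause than variables
\cite{AharoniLinial1986,DavydovEtAl1998}. No result of these papers is
assumed.

There are two new points. The first is that a switch turns a family of
paths into another family of the same kind. We may therefore restart the
argument from any vertex that can be left uncovered. This gives each such
vertex a private neighbor, and a count of edges takes the place of the
dominator trees in~\cite{LuWu2026}. The second is that the switching lemma
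repairs one partite class while assuming nothing about the other, and
without disturbing it. We can thus treat the two classes in turn.
In~\cite{LuWu2026}, the switching statements for a near-perfect matching
require one of the two uncovered vertices to be dominated in advance.
Without this requirement, the directional certificates, the boundary states
at two-edge cuts, the transfer table, and the smallest counterexample all
become unnecessary.

The switching lemma is proved in Section~\ref{sec:switching}, and
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:global-proof}.

\section{Preliminaries and switching}\label{sec:switching}

\subsection{Notation}

Graphs are finite and simple. We write $F=(X,Y;E)$ for a bipartite graph
with partite classes $X$ and $Y$, and $N(v)$ for the set of neighbors of a
vertex $v$. The set of endpoints of a matching $K$ is $V(K)$. A matching is
\emph{near-perfect} if it misses exactly one vertex. The number of
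components of odd order in a graph $H$ is $o(H)$. A digraph may have loops,
and a loop counts as a directed cycle. A directed path has no repeated
vertex and may consist of a single vertex.

We quote two classical results. By Hall's theorem~\cite{Hall1935}, a cubic
bipartite graph has a perfect matching. By Tutte's
theorem~\cite{Tutte1947}, a graph $H$ with no perfect matching has a set
$T\subseteq V(H)$ with $o(H-T)>|T|$.

\subsection{Tilings and switches}

For the rest of this section, $F=(X,Y;E)$ is a bipartite graph of maximum
degree at most three.

\begin{definition}\label{def:tiling}
A \emph{tiling} of $F$ is a family $\PP$ of vertex-disjoint four-vertex
paths, not necessarily induced, that covers all of $F$ except one vertex of
$X$ and one vertex of $Y$. These two vertices are \emph{exposed}. The ends
of the middle edge of each path are \emph{inner} vertices. A vertex is
\emph{bad} for $\PP$ if it has degree three in $F$ and has no inner
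neighbor.
\end{definition}

Each vertex on a path of $\PP$ has an inner neighbor, so only an exposed
vertex can be bad. Each path has exactly one end $v$ in $Y$. We write this
path as
\[
 a_v\,b_v\,c_v\,v,\qquad a_v,c_v\in X,\quad b_v\in Y.
\]
Its inner vertices are $b_v$ and $c_v$.

\begin{definition}\label{def:switch}
Let $\PP$ be a tiling with exposed vertices $x\in X$ and $y\in Y$. The
vertices of the \emph{support digraph} $D(\PP)$ are the vertices of $Y$
that are not inner. It has an arc $w\to v$ exactly when $v\ne y$ and
$wa_v\in E$.

Let $Q=v_0v_1\cdots v_k$ be a directed path in $D(\PP)$ with $v_0=y$. To
\emph{switch along $Q$} is to replace
\[
 a_{v_i}\,b_{v_i}\,c_{v_i}\,v_i
 \qquad\text{by}\qquad
 c_{v_i}\,b_{v_i}\,a_{v_i}\,v_{i-1}
 \qquad(1\le i\le k);
\]
see Figure~\ref{fig:switch}.
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[
  vertex/.style={circle,draw,minimum size=9mm,inner sep=0pt,font=\small},
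  middle/.style={line width=2pt},
  unused/.style={densely dashed}
]
\node[vertex] (p0) at (0,0) {$v_{i-1}$};
\node[vertex] (p1) at (1.5,0) {$a_{v_i}$};
\node[vertex] (p2) at (3,0) {$b_{v_i}$};
\node[vertex] (p3) at (4.5,0) {$c_{v_i}$};
\node[vertex] (p4) at (6,0) {$v_i$};
\draw[unused] (p0)--(p1);
\draw (p1)--(p2);
\draw[middle] (p2)--(p3);
\draw (p3)--(p4);
\node at (3,-1) {\small (a) before the switch};

\node[vertex] (q0) at (8.2,0) {$v_{i-1}$};
\node[vertex] (q1) at (9.7,0) {$a_{v_i}$};
\node[vertex] (q2) at (11.2,0) {$b_{v_i}$};
\node[vertex] (q3) at (12.7,0) {$c_{v_i}$};
\node[vertex] (q4) at (14.2,0) {$v_i$};
\draw (q0)--(q1);
\draw[middle] (q1)--(q2);
\draw (q2)--(q3);
\draw[unused] (q3)--(q4);
\node at (11.2,-1) {\small (b) after the switch};
\end{tikzpicture}
\caption{The effect of a switch on one path. The path is solid and its
middle edge is thick.}
\label{fig:switch}
\end{figure}

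The result of a switch is a tiling $\PP'$ with exposed vertices $x$ and
$v_k$. It has the following two properties.
\begin{enumerate}[label=\textnormal{(S\arabic*)},leftmargin=3.2em]
\item The vertex $a_{v_i}$ replaces $c_{v_i}$ as an inner vertex for
      $1\le i\le k$. All other inner vertices, and in particular those in
      $Y$, are unchanged.
\item The digraph $D(\PP')$ has the same vertices as $D(\PP)$. It contains
      the reverse of $Q$, and also every arc of $D(\PP)$ whose head is not
      on $Q$.
\end{enumerate}
For (S2), note that the new path ending at $v_{i-1}$ starts at $c_{v_i}$,
which is adjacent to $v_i$. This gives the arc $v_i\to v_{i-1}$. If $v$ is
not on $Q$, then the path ending at $v$ is unchanged, and so are the arcs
entering $v$.

\subsection{The switching lemma}

\begin{lemma}\label{lem:switch}
For every tiling $\PP$ of $F$, there is a tiling that has the same inner
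vertices in $Y$ as $\PP$ and has no bad vertex in $Y$.
\end{lemma}

\begin{proof}
Call a tiling \emph{admissible} if it has the same inner vertices in $Y$ as
$\PP$. By (S1), switching preserves admissibility. Suppose, for a
contradiction, that in every admissible tiling the exposed vertex of $Y$ is
bad.

\medskip
\noindent\emph{Step 1: in the support digraph of any admissible tiling, no
directed cycle is reachable from the exposed vertex.}
Otherwise, walk from the exposed vertex $v_0$ to such a cycle and around
it, and stop just before a vertex is repeated. This gives a directed path
$v_0\cdots v_k$ and an arc $v_k\to v_i$ with $i\le k$. No arc enters $v_0$,
so $i\ge1$. After switching along this path, $v_k$ is exposed and its
neighbor $a_{v_i}$ is inner. Thus $v_k$ is not bad, a contradiction.

\medskip
From now on, $a_v,b_v,c_v$ refer to $\PP$. Let $x\in X$ and $y\in Y$ be the
exposed vertices of $\PP$. Let $R$ be the set of vertices reachable from
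$y$ in $D(\PP)$, including $y$, and put
\[
 Z=\bigl\{a_v,c_v:v\in R\setminus\{y\}\bigr\},
 \qquad\text{so that}\qquad |Z|=2|R|-2.
\]
For each $u\in R$, fix a directed path $Q_u$ from $y$ to $u$ in $D(\PP)$.
All its vertices lie in $R$. Let $\PP_u$ be obtained from $\PP$ by
switching along $Q_u$. Then $u$ is exposed in $\PP_u$, so it is bad for
$\PP_u$. In particular, $u$ has degree three.

\medskip
\noindent\emph{Step 2: every $u\in R$ satisfies
$N(u)\subseteq Z\cup\{x\}$.}
A vertex of $X$ outside $Z\cup\{x\}$ is $a_v$ or $c_v$ for some
$v\notin R$. The vertex $u$ is not adjacent to $a_v$, since the arc
$u\to v$ would put $v$ in $R$. It is not adjacent to $c_v$, since $c_v$ is
still inner in $\PP_u$ by (S1). This proves the claim. As $y$ has three
neighbors, we also obtain $Z\ne\varnothing$, and hence $|R|\ge2$.

\medskip
\noindent\emph{Step 3: for every $u\in R$, some $z\in Z$ satisfies
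$N(z)\cap R=\{u\}$.}
Let $D_u$ be the subdigraph of $D(\PP_u)$ induced by $R$. Every $r\in R$ is
reachable from $u$ in $D_u$. Indeed, by (S2) we can go backward along $Q_u$
to the last vertex of $Q_r$ that lies on $Q_u$, and then follow $Q_r$ to
$r$. By Step~1 applied to $\PP_u$, the digraph $D_u$ is acyclic.

The nonempty acyclic digraph $D_u-u$ has a vertex $w$ of indegree zero.
Since $w$ is reachable from $u$ in $D_u$, its in-neighborhood in $D_u$ is
exactly $\{u\}$. Let $z$ be the other end of the path of $\PP_u$ that ends
at $w$. By the definition of $D(\PP_u)$, we have $N(z)\cap R=\{u\}$. Also
$z\ne x$, because $x$ is exposed in $\PP_u$. Step~2 now gives $z\in Z$.

\medskip
\noindent\emph{Step 4: counting the edges at $R$.}
Each vertex of $Z$ is adjacent to an inner vertex $b_v$, and $b_v\notin R$.
Hence it has at most two neighbors in $R$. By Step~3, at least $|R|$
vertices of $Z$ have only one neighbor in $R$. The vertex $x$ has at most
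three. Every vertex of $R$ has degree three, so Step~2 yields
\[
 3|R|\le\bigl(2|Z|-|R|\bigr)+3=3|R|-1.
\]
This contradiction proves the lemma.
\end{proof}

\begin{corollary}\label{cor:good-tiling}
If $F$ has a tiling, then it has a tiling with no bad vertex.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:switch} gives a tiling with no bad vertex in $Y$. Apply the
lemma to this tiling with the roles of $X$ and $Y$ exchanged. The new
tiling has no bad vertex in $X$, and its inner vertices in $X$ are
unchanged. These vertices alone determine which vertices of $Y$ are bad.
Hence there is still no bad vertex in $Y$.
\end{proof}

\section{Tutte's theorem and the main proof}\label{sec:global-proof}

\subsection{Splitting into odd components}

The next lemma is a well-known weak form of the Gallai--Edmonds theorem;
see Lov\'asz and Plummer~\cite{LovaszPlummer1986}. We recall how it follows
from Tutte's theorem.

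\begin{lemma}\label{lem:split}
Every graph $H$ has a vertex set $S$ such that $H-S$ has at least $|S|$
components, and each of them has a near-perfect matching.
\end{lemma}

\begin{proof}
The empty set satisfies $o(H-S)\ge|S|$. Choose a largest set $S$ that
satisfies this inequality. Let $C$ be a component of $H-S$, and let
$z\in V(C)$. If $C$ had even order, then $C-z$ would have an odd component,
and $S\cup\{z\}$ would contradict the choice of $S$. So $C$ has odd order.

Suppose that $C-z$ has no perfect matching. Tutte's theorem gives a set
$T\subseteq V(C-z)$ with $o(C-z-T)>|T|$. Since $C-z$ has even order, these
two numbers have the same parity. Thus $o(C-z-T)\ge|T|+2$. For
$S'=S\cup T\cup\{z\}$, we obtain
\[
 o(H-S')\ge(|S|-1)+(|T|+2)=|S'|,
\]
again contradicting the choice of $S$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
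Let $n=|V(G)|$, and let $M$ be a perfect matching of $G$. Form a simple
graph $H$ with vertex set $M$, in which two members of $M$ are adjacent if
some edge of $G$ joins them. Take $S\subseteq M$ as in
Lemma~\ref{lem:split}, and let $C_1,\ldots,C_q$ be the components of $H-S$.
Thus $q\ge|S|$. Let $F_j$ be the subgraph of $G$ induced by the endpoints
of the edges in $V(C_j)$. The sets $V(S),V(F_1),\ldots,V(F_q)$ partition
$V(G)$, and no edge of $G$ joins two different graphs $F_j$.

Two adjacent members of $M$, together with an edge joining them, form a
four-vertex path in $G$. A near-perfect matching of $C_j$ therefore gives a
tiling of $F_j$, in which the two ends of the missed member of $M$ are
exposed. By Corollary~\ref{cor:good-tiling}, $F_j$ has a tiling with no bad
vertex. Let $K_j$ be the set of its middle edges. Since $F_j$ has
$2|V(C_j)|$ vertices, we have $2|K_j|=|V(C_j)|-1$.

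The set $K=S\cup K_1\cup\cdots\cup K_q$ is a matching of $G$. Consider a
vertex $v$ of $F_j$. If $v$ has degree three in $F_j$, then it has a
neighbor in $V(K_j)$, because it is not bad. Otherwise, since $G$ is cubic,
$v$ has a neighbor outside $F_j$, and that neighbor lies in $V(S)$. Hence
$V(K)$ is a paired dominating set of $G$. Finally,
\[
 2|K|=2|S|+\sum_{j=1}^{q}\bigl(|V(C_j)|-1\bigr)
     =|M|+|S|-q\le|M|=\frac n2.
\]
Thus $|K|\le\lfloor n/4\rfloor$, and
$\gpr(G)\le2|K|\le2\lfloor n/4\rfloor$.
\end{proof}

\section*{Declaration on the use of AI}
The proof was found and written up by Claude, an AI system.

\end{document}
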